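\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Seq}{\mathit{seq}^{1\mbox{-}1}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\eop}{\hspace{3mm}\rule{2mm}{2mm}}
\newcommand{\sect}[2]{\par\bigskip\bigskip{\large\bf Section #1: }{\em #2}\par\nopagebreak}

\begin{document}

\begin{center}
{\large\bf Sequences without Repetition and the Power Set:}\\
{\large\bf a Short Proof in ZF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Seq(S)$ be the set of finite sequences without repetition from a set $S$. Halbeisen and Shelah proved, without the Axiom of Choice, that $|\Seq(S)|\neq|\Pow(S)|$ whenever $S$ has at least two elements. We give a short proof of this theorem. Where the original proof uses a supposed bijection to build longer and longer sequences, we count the subsets of $S$ which are ordinal definable from the bijection. There are finitely many of them, and two estimates for their number contradict each other.
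\end{abstract}

\sect{0}{Introduction, Notation and Standard Facts}

{\em Introduction:} With the Axiom of Choice, every infinite set $S$ satisfies $|\Seq(S)|=|S|<|\Pow(S)|$. In ZF alone it is consistent that $|\Pow(S)|<|\Seq(S)|$ for an infinite $S$ [HS, Theorem 1]. The main result of [HS], Theorem 4, says that the two cardinals are nevertheless different as soon as $|S|\geq 2$. This is the theorem proved here.

The original proof consists of two recursive constructions. One is transfinite. It follows an idea of Specker [Sp], contradicts Hartogs' Theorem, and settles the case $\aleph_0\leq|\Pow(S)|$ (see also [KP] and [Ca]). The other tries to build an $\omega$-sequence in $S$. It can get stuck, and must then be restarted from every remaining point. The finite sets so obtained are sorted into ``good'' ones and others, and several cases have to be examined. The same combinatorial argument underlies Halbeisen's extension [Ha] to other bases than $2$.

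The proof below needs neither construction. We take at once everything that is ordinal definable from the bijection and one further parameter. Such a collection is already closed under all explicit operations, so Cantor's diagonal argument is applied just once and Dedekind infinite sets need no separate treatment. The case analysis is replaced by working outside the largest finite definable subset of $S$. Finally, the arithmetic is reduced to a single congruence.

Three ideas are taken from [HS]. First, a suitably closed finite set carries a number of sequences which is a power of $2$. Second, the sizes of such sets are far apart (our Lemma 1 is a form of their statement $(**)$). Third, the bijection distinguishes the points of a minimal closed set, which gives too many subsets (our sets $Q$ correspond to their $Q_i$). Ordinal definability goes back to G\"odel and to Myhill and Scott [MS]. Our sets $S_p$ and $C$ are versions of the definable and algebraic closures of model theory; for algebraicity with ordinal parameters see [HL].

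This section recalls two standard facts about ordinal definability, with proofs. Section 1 contains the arithmetic and Section 2 the theorem. We work in ZF throughout, and the only result quoted is the Reflection Principle: for each formula, there are arbitrarily large $\theta$ such that the formula is absolute for $V_\theta$ [Je, Theorem 12.14].

{\em The order $\prec$:} Compare finite sequences of ordinals first by their largest entry ($0$ for the empty sequence), then by length, then lexicographically. This is a well-ordering $\prec$ in which the predecessors of each sequence form a set.

{\bf Enumeration Theorem} (see [MS] or [Je, Chapter 13]){\bf:} There is a class function $\Phi(q,\xi)$, defined without parameters for all sets $q$ and ordinals $\xi$, such that the following holds for each formula $\varphi$. If $\xi_1,\dots,\xi_r$ are ordinals and $x$ is the unique set with $\varphi(x,q,\xi_1,\dots,\xi_r)$, then $x=\Phi(q,\xi)$ for some $\xi$.

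{\em Proof:} Suppose that the $\xi$-th sequence under $\prec$ is $\langle\theta,k,\xi_1,\dots,\xi_r\rangle$, where $k$ codes a formula which defines in $V_\theta$ a unique set from the parameters $q,\xi_1,\dots,\xi_r\in V_\theta$. Then let $\Phi(q,\xi)$ be that set. Otherwise let $\Phi(q,\xi)=\emptyset$. The assertion follows by reflecting $\varphi$ to a $V_\theta$ which contains $x$ and the parameters.\eop

The sets $\Phi(\emptyset,\xi)$ are called {\em ordinal definable}.

{\bf Coding Theorem:} For every infinite ordinal $\alpha$ there is an ordinal definable injection of $\Seq(\alpha)$ into $\alpha$.

{\em Proof:} This is the usual proof of $\kappa\cdot\kappa=\kappa$, with all maps ordinal definable. Let $\alpha$ be the least counterexample. There is no ordinal definable injection of $\alpha$ into any $\beta<\alpha$, since it would give ordinal definable injections $\Seq(\alpha)\to\Seq(\beta)\to\beta\subseteq\alpha$. In particular $\alpha$ is a limit ordinal. So every proper initial segment of $(\Seq(\alpha),\prec)$ lies in $\Seq(\beta)$ for some $\beta<\alpha$. It is therefore finite or has an ordinal definable injection into $\beta$, and in both cases its order type is less than $\alpha$. Hence $(\Seq(\alpha),\prec)$ has order type at most $\alpha$, and its collapse is an injection as required, a contradiction.\eop

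\sect{1}{The size of $\Seq(n)$}

As in [HS], put $n^\star:=|\Seq(n)|$ for $n<\omega$. Splitting off the first entry of a non-empty sequence shows that
\[
0^\star=1,\qquad (n+1)^\star=(n+1)\,n^\star+1 .
\]
So $n^\star$ is increasing, and $n^\star\equiv n+1\pmod 2$ by induction.

{\bf Lemma 1:} If $n<m$ and both $n^\star$ and $m^\star$ are powers of $2$ greater than $1$, then $m-n\geq n^\star$.

{\em Proof:} Both $n$ and $m$ are odd, so $t:=m-n$ is even. We claim that for all $j<\omega$,
\[
(j+t)^\star-j^\star\equiv jt \pmod{2t}.
\]
For $j=0$ the left side is $t\cdot(t-1)^\star$, and $(t-1)^\star$ is even. The induction step is
\begin{align*}
(j+1+t)^\star-(j+1)^\star&=(j+1)\bigl((j+t)^\star-j^\star\bigr)+t\,(j+t)^\star\\
&\equiv (j+1)jt+t(j+1)\equiv (j+1)t \pmod{2t}.
\end{align*}
Taking $j=n$, we see that $m^\star-n^\star$ is an odd multiple of $t$. The power of two $n^\star$ divides $m^\star-n^\star$, and so it divides $t$.\eop

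\sect{2}{${\rm ZF}\vdash|\Seq(S)|\neq|\Pow(S)|$ whenever $|S|\geq 2$}

Suppose that $S$ is infinite and that
\[
F:\ \Pow(S)\longrightarrow\Seq(S)
\]
is a bijection. For any set $p$ write $d(p,\xi):=\Phi(\langle S,F,p\rangle,\xi)$, and call the sets $d(p,\xi)$ {\em $p$-definable}. This notion is expressed by a single formula, so it may itself be used in definitions.

By the Enumeration Theorem, a set is $p$-definable if some formula defines it from $S$, $F$, $p$, ordinals and finitely many $p$-definable sets. In particular:
\begin{itemize}
\item if $q$ is $p$-definable, then every $q$-definable set is $p$-definable;
\item a finite sequence is $p$-definable {\em iff} all its entries are (by induction on its length).
\end{itemize}
Now put
\[
S_p:=\{x\in S:\ x\text{ is $p$-definable}\},\qquad
\Pow_p:=\{X\subseteq S:\ X\text{ is $p$-definable}\}.
\]
Both sets are $p$-definable, and $\Pow_\emptyset\subseteq\Pow_p$.

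{\bf Lemma 2:} For every $p$, the function $F$ maps $\Pow_p$ onto $\Seq(S_p)$, the set $S_p$ is finite, and $|\Pow_p|=|S_p|^\star$ is a power of $2$ greater than $1$.

{\em Proof:} A set $X\subseteq S$ is $p$-definable {\em iff} $F(X)$ is, that is, {\em iff} all entries of $F(X)$ lie in $S_p$. This proves the first assertion.

Ordering the elements $x$ of $S_p$ by the least $\xi$ with $x=d(p,\xi)$ gives a $p$-definable bijection between $S_p$ and an ordinal. If $S_p$ is infinite, then $F$ and the Coding Theorem yield a $p$-definable injection $g:\Pow_p\to S_p$. The set
\[
R:=\{g(X):\ X\in\Pow_p\text{ and }g(X)\notin X\}
\]
then belongs to $\Pow_p$, and $g(R)\in R\Leftrightarrow g(R)\notin R$, which is absurd.

So $S_p$ is finite and $|\Pow_p|=|S_p|^\star$. Being a finite Boolean algebra of subsets of $S\neq\emptyset$, the set $\Pow_p$ has $2^k$ elements for some $k\geq1$.\eop

{\bf Theorem} (Halbeisen--Shelah){\bf:} In ZF, if $S$ has at least two elements, then there is no bijection between $\Pow(S)$ and $\Seq(S)$.

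{\em Proof:} The map which sends a sequence to its range is not one-to-one on $\Seq(S)$. If $S$ is finite, it is onto $\Pow(S)$, and so $|\Pow(S)|<|\Seq(S)|$. Assume therefore that $S$ is infinite and that $F$ is as above.

Let $C$ be the union of the finite members of $\Pow_\emptyset$. Then $C$ is $\emptyset$-definable, and it is finite by Lemma 2.

{\bf Fact:} If $e\in\Seq(C)$, then every finite member of $\Pow_e$ is a subset of $C$.

Indeed, let $U$ be the union of all finite sets which belong to $\Pow_e$ for some $e\in\Seq(C)$. By Lemma 2 this is a finite union, so $U$ is finite. Since $U$ is also $\emptyset$-definable, $U\subseteq C$.

Choose $x\in S\setminus C$ with $|S_x|$ as small as possible, and put
\[
D:=S_x,\qquad E:=D\setminus C .
\]
Then $x\in E$. Every $y\in E$ is $x$-definable, so $S_y\subseteq D$, and by minimality
\begin{equation}
S_y=D\quad\text{for all }y\in E. \label{min}
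\end{equation}
We compare $|E|$ with $|\Pow_\emptyset|$ in two ways.

{\em First, $|E|\geq|\Pow_\emptyset|$.} Let $e\in\Seq(C)$ enumerate $D\cap C$, so that $D\cap C\subseteq S_e$. The entries of $e$ are $x$-definable, hence $S_e\subseteq D$. Moreover $S_e$ is a finite member of $\Pow_e$, hence $S_e\subseteq C$ by the Fact. Thus $S_e=D\cap C$. By Lemma 2, we may apply Lemma 1 to $|S_e|<|S_x|$, and we obtain
\[
|E|=|S_x|-|S_e|\geq|S_e|^\star=|\Pow_e|\geq|\Pow_\emptyset| .
\]

{\em Second, $|E|<|\Pow_\emptyset|$.} Since $D\in\Pow_x$, Lemma 2 gives $F(D)\in\Seq(D)$. On the other hand $D$ is finite, $F(D)$-definable and not a subset of $C$, so $F(D)\notin\Seq(C)$ by the Fact. Hence some entry $z$ of $F(D)$ lies in $E$. This $z$ is $D$-definable, and $S_z=D$ by \eqref{min}. So every element of $D$ is $D$-definable.

Given $y\in E$, take $\xi$ with $y=d(D,\xi)$ and put
\[
Q:=\{u\in S:\ u=d(S_u,\xi)\}.
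\]
The only parameters in this definition are $S$, $F$ and the ordinal $\xi$, so $Q\in\Pow_\emptyset$. For $u\in E$ we have $d(S_u,\xi)=d(D,\xi)=y$ by \eqref{min}, and so $Q\cap E=\{y\}$. Thus the map $X\mapsto X\cap E$ on $\Pow_\emptyset$ takes each singleton of $E$ as a value. It also takes the value $\emptyset$, and therefore $|\Pow_\emptyset|>|E|$.

The two inequalities contradict each other.\eop

\bigskip
{\bf References}
\begin{description}
\item[{[Ca]}] M. Carneiro, GCH implies AC, a Metamath formalization, arXiv:1506.03533, 2015
\item[{[Ha]}] L. Halbeisen, A number-theoretic conjecture and its implication for set theory, Acta Math. Univ. Comenianae 74, 2005, pp.~243--254
\item[{[HL]}] J.\,D. Hamkins and C. Leahy, Algebraicity and implicit definability in set theory, arXiv:1305.5953, 2013
\item[{[HS]}] L. Halbeisen and S. Shelah, Consequences of arithmetic for set theory, J. Symbolic Logic 59, 1994, pp.~30--40; arXiv:math/9308220
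\item[{[Je]}] T. Jech, Set Theory, third edition, Springer-Verlag, Berlin, 2003
\item[{[KP]}] A. Kanamori and D. Pincus, Does GCH imply AC locally?, in: Paul Erd\H{o}s and his Mathematics II, Bolyai Soc. Math. Stud. 11, 2002, pp.~413--426
\item[{[MS]}] J. Myhill and D. Scott, Ordinal definability, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, pp.~271--278
\item[{[Sp]}] E. Specker, Verallgemeinerte Kontinuumshypothese und Auswahlaxiom, Archiv der Mathematik 5, 1954, pp.~332--337
\end{description}

\end{document}
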